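# Approximating the least hypervolume contributor: NP-hard by a single query

Claude

*Autonomous unpublished manuscript*

**Abstract**

Many multi-objective optimizers repeatedly discard the solution that contributes least to the hypervolume. Bringmann and Friedrich proved that finding this solution is **NP**-hard, even approximately. Their proof passes through the inapproximability of a counting problem, two geometric constructions and a binary search with unreliable answers. We give a direct reduction from Vertex Cover. It uses the unit cube and one box per edge, and a single query decides the instance. The same boxes show that the minimal contribution is **#P**-hard to compute and **NP**-hard to approximate. In $d$ dimensions, both inapproximability results hold for the factor $2^{d^c}$ with any constant $c$, where the original proof needs $c<1$.

## 1 Introduction

When several objectives conflict, an optimizer has to maintain a set of trade-offs and needs a way to judge that set. A standard choice is the hypervolume indicator of Zitzler and Thiele [11]. We identify a solution $(a_1,\ldots,a_d)\in\mathbb R^d_{\ge0}$ with the box $[0,a_1]\times\cdots\times[0,a_d]$. The hypervolume of a finite set $M$ of such boxes is

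$$\mathrm{HYP}(M):=\mathrm{VOL}\Big(\bigcup_{A\in M}A\Big).$$

It is **#P**-hard to compute but admits an FPRAS [2]. Guerreiro, Fonseca and Paquete [5] survey the algorithms for this and related problems. Throughout, $d$ is part of the input and coordinates are rationals written in binary.

### Known complexity results

The *contribution* of $A\in M$ is the volume of the part of $A$ that lies in no other box. We write

$$\mathrm{CON}(M,A):=\mathrm{HYP}(M)-\mathrm{HYP}(M\setminus\{A\}),\qquad \mathrm{MINCON}(M):=\min_{A\in M}\mathrm{CON}(M,A).$$

To approximate a value $y$ within a factor $r$ means to output a number in $[y/r,\,ry]$.

An optimizer needs a box to discard rather than a value. For $\varepsilon\ge0$, the problem $\varepsilon$-LC therefore asks for any $A\in M$ with

$$\mathrm{CON}(M,A)\le(1+\varepsilon)\,\mathrm{MINCON}(M).$$

We call such a box a *valid answer*. The case $\varepsilon=0$ is the least contributor problem LC.

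Bringmann and Friedrich [3, Theorems 1 and 2] proved the following for every constant $\eta>0$.

- MINCON is **#P**-hard, and it is **NP**-hard to approximate within $2^{d^{1-\eta}}$.
- $\varepsilon$-LC is **NP**-hard for $1+\varepsilon\le 2^{d^{1-\eta}-1}$, and in particular for constant $\varepsilon$.

Theirs is the only proof we know of. It starts from Roth's theorem [9] that the number of satisfying assignments of a monotone CNF is hard to approximate. A first construction turns this number into a minimal contribution. A second one stretches the boxes and adds a blocking box and a comparison box. Finally, a binary search on the size of the comparison box estimates MINCON from repeated calls to $\varepsilon$-LC, and one has to bound how far inexact answers can mislead the search.

### New proof

We turn a graph into the unit cube and one box per edge. The contribution of the cube is the probability that a sparse random vertex set covers all edges, and its order of magnitude reveals the size of a minimum vertex cover. Each edge box sticks out of the cube *in a dimension of its own*, so we can prescribe its contribution exactly. The edge boxes thus encode the graph and also serve as the threshold against which the cube is compared. This removes the second construction, the search and the appeal to Roth's theorem.

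Several ingredients come from earlier work. The encoding of clauses by boxes is from [2, 3]. Extending the clause boxes into one shared extra dimension, and comparing against a box of adjustable contribution, are both ideas of [3]. Emmerich [4] splits the axes unevenly to obtain a weighted independent-set polynomial as an uncovered volume, in a study of exact arithmetic computation. The second identity of our Lemma 1 is the same observation in terms of covers. Boxes protruding from a common core also occur in a hardness proof for maximum volume selection [1, Theorem 6.1]. Weighting solutions until the optimal ones dominate a count, as in Lemma 2, is a classical device [6, 10] that also underlies Roth's theorem. What we add is the use of private dimensions to combine these ideas in one instance.

## 2 Hardness of approximation

A *vertex cover* of a graph is a set of vertices that meets every edge. We use two standard facts.

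- It is **NP**-complete to decide, given a graph $G$ and an integer $k$, whether $G$ has a vertex cover of size at most $k$ (Karp [7]).
- It is **#P**-hard to count the vertex covers of a graph (Provan and Ball [8]).

The second fact is needed only for the **#P**-hardness claim.

Let $G=(V,E)$ be a graph with $E\neq\emptyset$. We work in $d:=|V|+|E|$ dimensions, one for each vertex and one for each edge. For $0<p<1$ and $\lambda>0$, the set $M(p,\lambda)$ consists of the cube $B:=[0,1]^d$ and, for every $e\in E$, the box $A_e:=\prod_{i\in V\cup E}[0,a^e_i]$ with

$$a^e_i:=\begin{cases}1-p, & \text{if } i \text{ is an endpoint of } e,\\ 1+\lambda/(1-p)^2, & \text{if } i=e,\\ 1, & \text{otherwise.}\end{cases}$$

Let $S\subseteq V$ contain each vertex independently with probability $p$, and put

$$Z(p):=\Pr[S\text{ is a vertex cover of }G].$$

**Lemma 1.** *For $M=M(p,\lambda)$ we have $\mathrm{CON}(M,A_e)=\lambda$ for all $e\in E$, and $\mathrm{CON}(M,B)=Z(p)$.*

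*Proof.* The points of $A_e$ with $x_e\le1$ lie in $B$. Those with $x_e>1$ lie in no other box, and they have volume $(1-p)^2\cdot\lambda/(1-p)^2=\lambda$.

Now draw $x$ uniformly from $B$. The set $S:=\{v\in V\mid x_v>1-p\}$ contains each vertex independently with probability $p$, and $x\in A_e$ holds exactly when $S$ contains no endpoint of $e$. Hence $x$ avoids all boxes $A_e$ exactly when $S$ is a vertex cover. Since $B$ has volume 1, its contribution is $Z(p)$. □

Next we choose the parameters. Fix an integer $c\ge1$. For an instance $(G,k)$ of Vertex Cover with $0\le k\le|V|$, set

$$\rho:=2^{d^c+1},\qquad p:=2^{-|V|}\rho^{-2},\qquad t:=p^k/\rho. \tag{1}$$

These are powers of two with $\mathcal O(d^{c+1})$ bits, so all sets of boxes used below can be written down in polynomial time.

**Lemma 2.** *If $G$ has a vertex cover of size at most $k$, then $Z(p)\ge\rho t$. Otherwise $Z(p)\le t/\rho$.*

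*Proof.* If $C$ is a vertex cover with $|C|\le k$, then $Z(p)\ge\Pr[C\subseteq S]\ge p^k=\rho t$. Otherwise each of the at most $2^{|V|}$ vertex covers has more than $k$ vertices, and so equals $S$ with probability at most $p^{k+1}$. This gives $Z(p)\le2^{|V|}p^{k+1}=t/\rho$. □

The two hardness results now correspond to two choices of $\lambda$.

**Theorem 3.** *MINCON is **#P**-hard. For every constant $c$, it is **NP**-hard to approximate within a factor $2^{d^c}$.*

*Proof.* Take $\lambda=2$. As $Z(p)\le1$, Lemma 1 gives $\mathrm{MINCON}(M(p,2))=Z(p)$. The first claim follows because $2^{|V|}Z(1/2)$ is the number of vertex covers of $G$.

For the second claim, take $p$ from (1). By Lemma 2, an approximation of $Z(p)$ within $2^{d^c}=\rho/2$ is at least $2t$ if $G$ has a vertex cover of size at most $k$, and at most $t/2$ otherwise. □

**Theorem 4.** *For every constant $c$, the problem $\varepsilon$-LC is **NP**-hard for $1+\varepsilon\le2^{d^c}$. In particular, it is **NP**-hard for every constant $\varepsilon\ge0$.*

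*Proof.* Take $M=M(p,t)$ with the parameters (1), and note that $1+\varepsilon<\rho$. By Lemma 1, every $A_e$ contributes $t$ and $B$ contributes $Z(p)$. We apply Lemma 2.

If $G$ has a vertex cover of size at most $k$, then $Z(p)\ge\rho t>(1+\varepsilon)t$, so $B$ is not a valid answer. Otherwise $(1+\varepsilon)Z(p)\le(1+\varepsilon)t/\rho<t$, so $B$ is the only valid answer. One call to $\varepsilon$-LC therefore decides $(G,k)$. Any constant $\varepsilon$ is covered by choosing $c$ large enough, since $d\ge3$. □

The refinements noted in [3] can be read off the same instances.

*Known least contributor.* In Theorem 3 the unique least contributor is always $B$. The theorem therefore holds even if that box is given, and it also holds for CON.

*Decision version.* In Theorem 4, any fixed $A_e$ is a valid answer exactly when $G$ has a vertex cover of size at most $k$. So it is **NP**-hard, under many-one reductions, to decide whether a given box is a valid answer. For $\varepsilon=0$ this is the question whether the box is a least contributor.

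*Randomized algorithms.* A polynomial-time algorithm that returns a valid answer with probability at least $2/3$ would decide Vertex Cover with that probability. This would imply $\mathbf{NP}\subseteq\mathbf{BPP}$.

*Integer coordinates.* Only three coordinate values occur. Multiplying all coordinates by a common denominator scales all contributions by the same known factor and yields integers with $\mathcal O(d^{c+1})$ bits. If we then append sides of length 1 until the dimension is $D=d^{c+1}$, no contribution changes and $2^{d^c}=2^{D^{1-1/(c+1)}}$. Hence the factors $2^{D^{1-\eta}}$ of [3] are already hard for integer coordinates with $\mathcal O(D)$ bits.

## 3 Conclusions

The hardness results of [3] all follow from one family of boxes whose contributions are known exactly. For inapproximability, the only outside fact required is the **NP**-completeness of Vertex Cover, and the factor ruled out is $2^{d^c}$ for every constant $c$.

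The instances also illustrate a difficulty for the sampling algorithm of [3] that its authors point out, namely a contribution far smaller than its bounding box. Here the exclusive region of $B$ has the whole unit cube as its bounding box, while its volume is exponentially small.

## References

[1] S. Bhore, T. M. Chan, and P. Manurangsi. Approximation algorithms for geometric maximum coverage. arXiv:2607.29160, 2026.

[2] K. Bringmann and T. Friedrich. Approximating the volume of unions and intersections of high-dimensional geometric objects. *Computational Geometry*, 43:601–610, 2010. arXiv:0809.0835.

[3] K. Bringmann and T. Friedrich. Approximating the least hypervolume contributor: NP-hard in general, but fast in practice. *Theoretical Computer Science*, 425:104–116, 2012. arXiv:0812.2636.

[4] M. T. M. Emmerich. On the arithmetic complexity of hypervolume indicator computation and Klee's measure problem: Lower bounds via reduction from the permanent. arXiv:2612.01636, 2026.

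[5] A. P. Guerreiro, C. M. Fonseca, and L. Paquete. The hypervolume indicator: Problems and algorithms. arXiv:2005.00515, 2020.

[6] M. R. Jerrum, L. G. Valiant, and V. V. Vazirani. Random generation of combinatorial structures from a uniform distribution. *Theoretical Computer Science*, 43:169–188, 1986.

[7] R. M. Karp. Reducibility among combinatorial problems. In *Complexity of Computer Computations*, pages 85–103. Plenum Press, 1972.

[8] J. S. Provan and M. O. Ball. The complexity of counting cuts and of computing the probability that a graph is connected. *SIAM Journal on Computing*, 12:777–788, 1983.

[9] D. Roth. On the hardness of approximate reasoning. *Artificial Intelligence*, 82:273–302, 1996.

[10] A. Sinclair. *Algorithms for Random Generation and Counting: A Markov Chain Approach*. Birkhäuser, 1993.

[11] E. Zitzler and L. Thiele. Multiobjective evolutionary algorithms: A comparative case study and the strength Pareto approach. *IEEE Transactions on Evolutionary Computation*, 3:257–271, 1999.
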